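\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bu}{{\bf u}}
\newcommand{\bb}{{\bf b}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\head}[1]{\vspace{0.15in}\noindent{\bf #1}}
\begin{document}

\title{A Short Proof of the Hou-Li Regularity Theorem for the 3D
Axi-symmetric Navier-Stokes Equations with Swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hou and Li proved global regularity of the 3D axisymmetric Navier-Stokes
equations for a family of large initial data built from a one-dimensional
(1D) model. We give a short proof of their theorem which works with the full
solution instead of its deviation from the model. One integration by parts
bounds the radial stretching rate by the kinetic energy and the relative
vorticity. One energy estimate then yields two decreasing quantities. The
first keeps the stretching rate small, and the second rules out blowup. The
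argument needs no elliptic estimate for the stream function and no maximum
principle for the circulation. It also gives exponential decay and an explicit
threshold for the frequency of the data.
\end{abstract}

\section{Introduction.}

Smooth axisymmetric solutions of the unforced 3D Navier-Stokes equations
remain smooth when they have no swirl \cite{Lady68,UY68}. With swirl the
question is still open; see \cite{CIV26} for a recent account. It is therefore
of interest to understand the known families of large global solutions as
simply as possible.

In this paper, we consider the family found by Hou and Li
\cite[Theorem 5]{HL08}. Their data are periodic and odd in $z$. They consist of
a profile of frequency $M$ and vorticity amplitude $A$, cut off at the radius
$M^{1/4}$, plus a perturbation. The product
$\|\bu_0\|_{L^2}\|\nabla\bu_0\|_{L^2}$ is of order $A^2$, so it can be
arbitrarily large. The proof in \cite{HL08} evolves the profile by a 1D model,
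subtracts it from the solution, and estimates eight groups of terms in the
equations for the difference. It relies on pointwise bounds for the model, on
the maximum principle for the circulation, and on second and third order
elliptic estimates for the stream function.

We show that nothing has to be subtracted. Let $v^r$ be the radial velocity,
and let $u$ and $\omega$ be the angular velocity and vorticity of the full
solution. An integration by parts gives
\begin{equation}
\|v^r/r\|_{L^2}^2\le\|\bu\|_{L^2}\,\|\omega/r\|_{L^2}. \label{intro}
\end{equation}
As long as the left side is small, a single calculation shows that both of
\[
Y_0=\|\omega/r\|_{L^2}^2+\nu^{-2}\|u/r\|_{L^4}^4,\qquad
Y_1=\|\omega\|_{L^2}^2+\nu^{-2}\|u\|_{L^4}^4
\]
decrease. For the data of Hou and Li, the two factors on the right of
(\ref{intro}) have sizes $M^{-1/2}$ and $M^{1/4}$. Their product is small for
large $M$, and it stays small because the energy and $Y_0$ decrease. The bound
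on $Y_1$ then keeps $\bu$ bounded in $L^4$, which implies regularity.

The ingredients have earlier sources. The variables $u/r$ and $\omega/r$, the
pairing of an $L^4$ norm with an $L^2$ norm, and the use of oddness come from
\cite{HL08}. So does the idea that small energy limits the stretching, which is
applied there to the perturbation through an elliptic estimate. The work
closest to ours in method is that of Hou, Lei and Li \cite{HLL08}, who treat a
different family by energy estimates on the full variables $u/r$ and
$\omega/r$. They bound $v^r/r$ in terms of $\omega/r$ alone, using a weighted
Calder\'on-Zygmund inequality, and so they need $\omega/r$ to be small. For the
present data it is large. Lei and Zhang \cite{LZ17} and Chan \cite{Chan26}
obtain global solutions, in other domains, when the circulation $ru$ is small
relative to other norms of the data. No such condition is assumed here. The
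passage to regularity through $\|u\|_{L^4}$ and $\|\omega\|_{L^2}$ appears in
\cite{LZ17}, where it rests on elliptic bounds for $\|v^r/r\|_{L^\infty}$.
Finally, the identity behind (\ref{intro}) is used by Egamberganov and Yao
\cite{EY25} to differentiate the vertical moment of a swirl-free Euler flow;
see \cite{MT22} for a computation of the same kind. Our contribution is to
combine this identity with the common monotonicity of $Y_0$ and $Y_1$, which
makes both the perturbation analysis and the elliptic theory unnecessary.

Section 2 sets up the equations and recalls the local theory. In Section 3 we
prove (\ref{intro}) and the monotonicity. Section 4 turns them into a
criterion for global regularity, and Section 5 deduces the theorem of Hou and
Li.

\section{The Axi-symmetric Equations}

Let $\T=\mathbb{R}/\mathbb{Z}$ and $\nu>0$. On $D=\mathbb{R}^2\times\T$ we
consider
\begin{equation}
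\bu_t+(\bu\cdot\nabla)\bu=-\nabla p+\nu\Delta\bu,\qquad
\nabla\cdot\bu=0,\qquad \bu|_{t=0}=\bu_0. \label{nse}
\end{equation}
An axisymmetric field and its angular vorticity are written as
\[
\bu=v^r e_r+u\,e_\theta+v^z e_z,\qquad \omega=v^r_z-v^z_r,
\]
with components depending on $(r,z,t)$. Unless indicated otherwise, integrals
are over $r>0$, $z\in\T$, and $\|\cdot\|_p$ is the $L^p$ norm for the measure
$r\,drdz$. We call $\bu$ {\it admissible} if it is axisymmetric and divergence
free, belongs to $H^m(D)$ for every $m$, and has $u$, $v^z$ odd and $v^r$ even
in $z$. In that case $\omega$ is odd in $z$.

We use the classical local theory (see e.g.\ \cite{RRS16}). If $\bu_0$ is
divergence free and lies in every $H^m$, then (\ref{nse}) has a unique maximal
smooth solution with $\bu\in C^1([0,T^*);H^m)$ for every $m$. It satisfies
$\|\bu(t)\|_2\le\|\bu_0\|_2$, and the Ladyzhenskaya-Prodi-Serrin criterion
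holds:\footnote{The usual proof applies on $D$. The life span is bounded below
in terms of the $H^1$ norm, and
$\frac12\frac{d}{dt}\|\nabla\bu\|_2^2+\nu\|\Delta\bu\|_2^2
\le C\|\bu\|_4\|\nabla\bu\|_2^{1/4}(\|\nabla\bu\|_2+\|\Delta\bu\|_2)^{7/4}$.
By the inequalities of Young and Gronwall, the $H^1$ norm stays bounded on
finite time intervals if $\|\bu\|_4$ does.}
\begin{equation}
\sup_{t<T^*}\|\bu(t)\|_4<\infty\quad\Longrightarrow\quad T^*=\infty.
\label{serrin}
\end{equation}
The parity conditions express invariance under the rotation
$(x,y,z)\mapsto(x,-y,-z)$. By uniqueness, admissible data therefore give
admissible solutions.

For such a solution, set
\[
F=u/r,\qquad \Omega=\omega/r,\qquad q=v^r/r.
\]
These functions are smooth across the axis and lie in $C^1([0,T^*);H^m)$ for
every $m$. Indeed, each has the form $\int_0^1 s\,g(sx,sy,z,t)\,ds$, where $g$
is, respectively, $(\nabla\times\bu)\cdot e_z$, $-\Delta v^z$ or $-v^z_z$, and
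$s\|g(s\,\cdot,s\,\cdot,\cdot)\|_{H^m}\le\|g\|_{H^m}$ for $0<s\le1$. This
justifies the integrations by parts below, with no contribution from
$r=\infty$.

Let $D_t=\partial_t+v^r\partial_r+v^z\partial_z$ and
$\Delta=\partial_r^2+\frac1r\partial_r+\partial_z^2$, and put
\[
L_0=\Delta+\frac2r\,\partial_r,\qquad L_1=\Delta-\frac1{r^2}.
\]
For $k\in\{0,1\}$, the pair $a=r^kF$, $w=r^k\Omega$ satisfies
\begin{eqnarray}
D_t a&=&\nu L_k a-(2-k)\,q\,a, \label{eqn-a}\\
D_t w&=&\nu L_k w+k\,q\,w+r^{-k}(a^2)_z. \label{eqn-w}
\end{eqnarray}
For $k=1$ these are the usual equations for $u$ and $\omega$ (see e.g.\
\cite{MB02}). The case $k=0$ follows on dividing them by $r$, since $D_tr=qr$
and $L_1(rh)=rL_0h$.

Lastly, if an axisymmetric function $h\in H^1(D)$ vanishes at $z=0$, then the
Poincar\'e inequality in $z$ and the embedding $H^1(D)\subset L^4(D)$ give
\begin{equation}
\|h\|_2\le\|\nabla h\|_2,\qquad \|h\|_4^2\le S\,\|\nabla h\|_2^2,
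\label{sob}
\end{equation}
with an absolute constant $S$. By oddness this applies to $h=a^2$ and $h=w$.

\section{Two Properties of the Equations}

\subsection{The stretching rate}

The coefficient $q$ in (\ref{eqn-a})-(\ref{eqn-w}) is controlled by
incompressibility alone.

\head{Lemma 1.} {\it Every admissible field satisfies
$\|q\|_2^2\le\|\bu\|_2\|\Omega\|_2$.}

\head{Proof.} Integrate by parts in $z$ and use $-v^z_z=v^r_r+v^r/r$. Since
$v^r=0$ on the axis,
\begin{eqnarray*}
\int v^z\,\Omega\;r\,drdz&=&\int v^z\,(v^r_z-v^z_r)\,drdz
\;=\;\int\Big(\frac{(v^r)^2}{r}+v^rv^r_r-v^zv^z_r\Big)\,drdz\\
&=&\|q\|_2^2+\frac12\int_\T v^z(0,z)^2\,dz.
\end{eqnarray*}
The left side is at most $\|\bu\|_2\|\Omega\|_2$. This proves Lemma 1.

\subsection{Two decreasing quantities}

For $k\in\{0,1\}$, recall that
\[
Y_k=\|w\|_2^2+\nu^{-2}\|a\|_4^4,\qquad a=r^kF,\quad w=r^k\Omega.
\]

\head{Lemma 2.} {\it Let $\bu$ be an admissible solution. At any time when
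$\|q\|_2\le\nu/(4S)$, we have $\frac{d}{dt}Y_k\le-\frac{\nu}{5}Y_k$ for both
$k=0$ and $k=1$.}

\head{Proof.} Define $P,Q\ge0$ by
\[
P=\|\nabla(a^2)\|_2,\qquad Q^2=\|\nabla w\|_2^2+k\|\Omega\|_2^2.
\]
By (\ref{sob}), $Y_k\le Q^2+\nu^{-2}P^2$. Also $\|\Omega\|_2\le Q$, by
(\ref{sob}) if $k=0$ and by definition if $k=1$. The transport terms will drop
out because $(rv^r)_r+(rv^z)_z=0$.

\head{Part I. The velocity equation.} We have
\[
\int a^3L_ka\;r\,drdz\le\int a^3\Delta a\;r\,drdz=-\frac34P^2,
\]
because the lower order term of $L_k$ contributes
$-\frac12\int_\T a^4|_{r=0}\,dz$ if $k=0$, and $-\|a^2/r\|_2^2$ if $k=1$.
Multiplying (\ref{eqn-a}) by $a^3$ and using (\ref{sob}), we get
\begin{equation}
\frac14\frac{d}{dt}\|a\|_4^4\le-\frac{3\nu}{4}P^2+2\|q\|_2\|a^2\|_4^2
\le-\frac\nu4P^2. \label{est-a}
\end{equation}

\head{Part II. The vorticity equation.} In the same way,
$\int wL_kw\;r\,drdz\le-Q^2$. Here the lower order term contributes
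$-\int_\T w^2|_{r=0}\,dz$ if $k=0$, and $-\|\Omega\|_2^2$ if $k=1$. Multiply
(\ref{eqn-w}) by $w$. Since $r^{-k}w=\Omega$, we get
\begin{equation}
\frac12\frac{d}{dt}\|w\|_2^2\le-\nu Q^2+\|q\|_2\|w\|_4^2+P\|\Omega\|_2
\le-\frac{3\nu}{4}Q^2+PQ. \label{est-w}
\end{equation}

Now combine (\ref{est-a}) and (\ref{est-w}), and use
$2PQ\le\frac{5\nu}{4}Q^2+\frac{4}{5\nu}P^2$:
\[
\frac{d}{dt}Y_k\le-\frac{3\nu}{2}Q^2+2PQ-\frac1\nu P^2
\le-\frac\nu4Q^2-\frac1{5\nu}P^2\le-\frac\nu5Y_k.
\]
This proves Lemma 2.

\section{A Criterion for Global Well-Posedness}

The two lemmas give a condition under which the stretching rate never becomes
large.

\head{Theorem 1.} {\it Assume that $\bu_0$ is admissible and that
\begin{equation}
\|\bu_0\|_2\;Y_0(0)^{1/2}<\Big(\frac{\nu}{4S}\Big)^2. \label{small}
\end{equation}
Then the solution of (\ref{nse}) is smooth for all times, and
$Y_k(t)\le e^{-\nu t/5}\,Y_k(0)$ for $k=0,1$.}

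\head{Proof.} By Lemma 1 and the energy inequality,
\begin{equation}
\|q(t)\|_2^2\le\|\bu_0\|_2\;Y_0(t)^{1/2}. \label{boot}
\end{equation}
In particular $\|q(0)\|_2<\nu/(4S)$. If $\|q\|_2$ reached the value $\nu/(4S)$
at a first time $t_1<T^*$, Lemma 2 would give $Y_0(t_1)\le Y_0(0)$,
contradicting (\ref{small}) and (\ref{boot}). So Lemma 2 applies on all of
$[0,T^*)$, and both decay estimates hold there.

The estimate for $Y_1$ bounds $\|u\|_4$ and $\|\omega\|_2$. The field
$\bb=v^re_r+v^ze_z$ is divergence free with curl $\omega e_\theta$. Hence
$\|\nabla\bb\|_2=\|\omega\|_2$, while $\|\bb\|_2\le\|\bu_0\|_2$. The Sobolev
embedding now bounds $\|\bb\|_4$. Thus $\|\bu\|_4$ is bounded, and
$T^*=\infty$ by (\ref{serrin}). This proves Theorem 1.

\section{The Hou-Li Family of Globally Smooth Solutions}

We first recall the setting of \cite[Section 5]{HL08}. Let $U_1$ and $\Psi_1$
be smooth odd functions of period 1, and put
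\[
W_1=-\Psi_1'',\qquad C_0=\big\|\big((U_1')^2+W_1^2\big)^{1/2}\big\|_{L^\infty}.
\]
Let $A>0$, and let $M$ be a positive integer, so that the data below have
period 1. The 1D model is
\begin{eqnarray}
&&\bar u_{1t}+2\bar\psi_1\bar u_{1z}=\nu\bar u_{1zz}+2\bar\psi_{1z}\bar u_1,
\label{model-u}\\
&&\bar\omega_{1t}+2\bar\psi_1\bar\omega_{1z}=\nu\bar\omega_{1zz}+(\bar u_1^2)_z,
\qquad -\bar\psi_{1zz}=\bar\omega_1, \label{model-w}
\end{eqnarray}
for odd periodic functions of $z$, with the initial values
\[
\bar u_1=\frac AM\,U_1(Mz),\qquad \bar\omega_1=A\,W_1(Mz),\qquad
\bar\psi_1=\frac A{M^2}\,\Psi_1(Mz).
\]
Let $\phi(r)=\phi_0(r/M^{1/4})$, where $0\le\phi_0\le1$ is a smooth cut-off
equal to 1 on $[0,1/2]$ and to 0 on $[1,\infty)$. The 3D solution is sought in
the form
\begin{equation}
u=r(\phi\bar u_1+u_1),\qquad \omega=r(\phi\bar\omega_1+\omega_1),\qquad
\psi=r(\phi\bar\psi_1+\psi_1), \label{ansatz}
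\end{equation}
where $\psi$ is the stream function: $v^r=-\psi_z$, $v^z=(r\psi)_r/r$ and
$\omega=-L_1\psi$. The size of the perturbation is measured by
\[
H(t)^2=\|u_1(t)\|_4^4+\|\omega_1(t)\|_2^2.
\]
It is a standing assumption in \cite[Section 5]{HL08} that
$\|\bu_0\|_2\approx A/\sqrt M$ and $\|\nabla\bu_0\|_2\approx A\sqrt M$. We keep
only the upper bound on the energy,
\begin{equation}
\|\bu_0\|_2\le\kappa A/\sqrt M, \label{energy}
\end{equation}
where $\kappa$ is the fixed constant implicit in the sign $\approx$. (The proof
in \cite{HL08} takes $\kappa=1$.) We can now state their Theorem 5, with an
explicit threshold.

\head{Theorem 2.} {\it Let $A>1$, $C_0>1$ and $\nu>0$. Suppose that the initial
values of $u_1$, $\omega_1$, $\psi_1$ are smooth on $D$, compactly supported
and odd in $z$, that (\ref{energy}) holds, and that $H(0)\le1$. If
\begin{equation}
M>C(A,C_0,\nu):=\Big[\frac{32\,\kappa S^2C_0A^2}{\nu^2}
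\Big(1+\frac{2C_0A}{\nu}\Big)\Big]^4, \label{threshold}
\end{equation}
then the solution of the 3D Navier-Stokes equations is smooth for all times.
It has the form (\ref{ansatz}) with $u_1$, $\omega_1$, $\psi_1$ smooth for all
times.}

\head{Proof.} The initial velocity is admissible. We have $|W_1|\le C_0$, and
also $|U_1|\le C_0$, because $U_1$ has period 1, $U_1(0)=0$ and
$|U_1'|\le C_0$. The support of $\phi$ has measure at most $M^{1/2}$. Since
$H(0)\le1$, it follows that at $t=0$
\[
\|\Omega\|_2\le C_0AM^{1/4}+1\le2C_0AM^{1/4},\qquad
\|F\|_4\le C_0AM^{-7/8}+1\le2C_0A.
\]
Using $Y_0^{1/2}\le\|\Omega\|_2+\nu^{-1}\|F\|_4^2$, (\ref{energy}) and
(\ref{threshold}), we find
\[
\|\bu_0\|_2\;Y_0(0)^{1/2}\le
2\kappa C_0A^2\Big(1+\frac{2C_0A}{\nu}\Big)M^{-1/4}
<\Big(\frac{\nu}{4S}\Big)^2.
\]
By Theorem 1, the solution is smooth for all times.

It remains to write it in the form (\ref{ansatz}). The functions $u/r$,
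$\omega/r$ and $\psi/r=\int_0^1s\,v^z(sr,z,t)\,ds$ are smooth. The solution of
the 1D model is also smooth for all times, as we check in the Appendix. So
(\ref{ansatz}) defines smooth functions $u_1$, $\omega_1$, $\psi_1$ with the
prescribed initial values. This proves Theorem 2.

\head{Remark 1.} The same computation allows $H(0)=o(\sqrt M)$ as
$M\to\infty$, and compact support can be replaced by admissibility of $\bu_0$.
The estimates in \cite{HL08} also involve a bound for $\|ru\|_{L^\infty}$ at
$t=0$, which plays no role here.

\head{Remark 2.} The argument in \cite{HL08} passes through the bound
$H(t)\le1$. That bound is not part of the statement of their theorem, and we
neither use nor reprove it. In its place, Theorem 1 gives exponential decay of
$Y_0$ and $Y_1$ for the full solution.

\vspace{0.25in}
\centerline{\bf\large Appendix.}
\vspace{0.15in}

The regularity of the 3D flow was obtained without the 1D model. The model is
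needed only to give a meaning to (\ref{ansatz}) for $t>0$. For completeness we
prove that its solution is global. The argument is the maximum principle of Hou
and Li \cite[Section 4]{HL08}, in complex notation.

Put $Z=\bar u_{1z}+i\bar\omega_1$. Differentiating (\ref{model-u}) in $z$ and
adding $i$ times (\ref{model-w}) gives
\[
Z_t+2\bar\psi_1Z_z=\nu Z_{zz}+2i\bar u_1Z.
\]
By oddness and periodicity, $\bar u_1$, $\bar\psi_1$ and $\bar\psi_{1z}$ depend
linearly on $Z$ and are bounded by $\|Z\|_{L^\infty}$. Since
$\bar\psi_1Z_z=(\bar\psi_1Z)_z-\bar\psi_{1z}Z$, the usual Duhamel iteration
gives a smooth solution whose life span is bounded below in terms of $\nu$ and
$\|Z(0)\|_{L^\infty}$. The coefficient $2i\bar u_1$ is purely imaginary, so
\[
(\partial_t+2\bar\psi_1\partial_z-\nu\partial_z^2)\,|Z|^2=-2\nu|Z_z|^2\le0.
\]
Hence $\|Z(t)\|_{L^\infty}$ does not increase, and the solution continues for
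all times.

\end{document}
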